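\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\GM}{\mathbb G}

\begin{document}

\title[A short proof of weighted square function estimates]
{A short proof of the sharp weighted estimates for martingale square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the scalar and matrix $A_p$ estimates of Chen, Jiao,
Quan and Wu for martingale square functions, with the same exponents, for all
$1<p<\infty$ and an arbitrary filtration. Both estimates follow from one
inequality which bounds the square function by a maximal function and needs no
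condition on the weight. That inequality is proved by writing down a
supermartingale. We use no stopping times, sparse operators or weak type
estimates. The only martingale inequality assumed is Doob's.
\end{abstract}

\maketitle

\section{Introduction}

The square function is one of the basic ways to measure the size of a
martingale. Let $(\mathcal F_n)_{n\ge1}$ be a filtration on a probability space
$(\Omega,\mathcal F,\mathbb P)$, with conditional expectations $\E_n$. For an
integrable function $f$, write $f_n=\E_nf$, $f_0=0$, $d_nf=f_n-f_{n-1}$ and
$Sf=(\sum_{n\ge1}|d_nf|^2)^{1/2}$. By Burkholder's theorem \cite{Bu66}, $S$ is
bounded on $L_p$ for $1<p<\infty$.

Weighted versions for general filtrations go back to Bonami and L\'epingle
\cite{BL}. The quantitative problem is to determine how the norm of $S$ on
$L_p^w=L_p(w\,d\mathbb P)$, for a positive $w\in L_1$, depends on
\[
[w]_{A_p}=\sup_{n\ge1}
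\big\|\E_nw\,\big(\E_nw^{-\frac1{p-1}}\big)^{p-1}\big\|_{L_\infty}.
\]
For the dyadic filtration it was solved by Hukovic, Treil and Volberg \cite{HTV}
when $p=2$, and by Cruz-Uribe, Martell and P\'erez \cite{CMP} for all $p$.
Ba\~nuelos and Os\k ekowski \cite{BO1,BO2} treated martingales with continuous
paths by Bellman functions. For arbitrary filtrations, the work of Domelevo,
Petermichl and \v Skreb \cite{DPS} yields the exponent $\max\{1,\frac1{p-1}\}$.
The optimal exponent was found by Chen, Jiao, Quan and Wu.

\begin{thmx}[\cite{CJQW}]\label{A}
If $1<p<\infty$ and $w$ is a scalar $A_p$ weight, then every $f\in L_p^w$
satisfies
\[
\|Sf\|_{L_p^w}\lesssim_p[w]_{A_p}^{\max\{\frac12,\frac1{p-1}\}}\|f\|_{L_p^w}.
\]
The exponent cannot be lowered.
\end{thmx}

The same authors considered $d\times d$ matrix weights $W$ (see
Section~\ref{prelim} for the definitions) and the operator
\[
S_Wf=\Big(\sum_{n\ge1}\big|W^{\frac1p}d_n(W^{-\frac1p}f)\big|^2\Big)^{1/2}.
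\]
Their second theorem extends the dyadic results of Hyt\"onen, Petermichl and
Volberg \cite{HPV} and Isralowitz \cite{Is}, and Treil's non-homogeneous result
for $p=2$ \cite{Tr}.

\begin{thmx}[\cite{CJQW}]\label{B}
If $1<p<\infty$ and $W$ is a matrix $A_p$ weight, then every
$f\in L_p(\Omega;\mathbb C^d)$ satisfies
\[
\|S_Wf\|_{L_p}\lesssim_{p,d}
[W]_{A_p}^{\max\{\frac12+\frac1{p(p-1)},\frac1{p-1}\}}
\|f\|_{L_p(\Omega;\mathbb C^d)}.
\]
When $1<p\le2$, the exponent cannot be lowered.
\end{thmx}

The proof in \cite{CJQW} is by sparse domination, a method brought to
martingales by Lacey \cite{La}. It uses the weak type $(1,1)$ inequality for $S$
to construct principal sets, and iterates over their generations to dominate
$S_W$ pointwise. It then estimates three sparse operators and interpolates
between two of them. The matrix case also needs a maximal theorem from an earlier
paper of the same authors. Sparse operators on filtered spaces have since been
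studied by Chen, Zhang and Zhang \cite{CZZ} and by Gon\c calves and Lorist
\cite{GL}. The latter obtain mixed $A_p$--$A_\infty$ bounds for scalar sparse
operators from a two-weight testing theorem. Applying these bounds to $S$ still
requires the domination step.

Here we prove both theorems without sparse operators. We show that, for
$0<r\le2$, any random matrix $T$ and any adapted sequence of invertible matrices
$B_n$ with $\E_n|B_n^{-1}f|\le1$,
\begin{equation}\label{key}
\E\Big(\sum_{n\ge1}|Td_nf|^2\Big)^{r/2}
\le650\,\E\sup_{n\ge1}\E_n\|TB_n\|^r.
\end{equation}
The proof consists in checking, in two cases, that the minimum of some explicit
processes is a supermartingale. Theorem~\ref{A} then follows in a few lines from
the inequalities of Jensen, H\"older and Doob. Theorem~\ref{B} needs one further
maximal estimate, which we also prove.

Several of the ideas are borrowed. Proving an inequality by exhibiting a
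supermartingale is Burkholder's method. Special functions that are quadratic near
the origin and linear far from it, and the use of a running maximum as a
variable, are familiar from that method \cite{Bu91,Os}. Measuring later
increments against a matrix frozen at an earlier time comes from the sparse
proofs \cite{HPV,Is,Tr,CJQW}. Our minimum does the job of their stopping rules.
The passage to weighted Doob operators in Section~\ref{scalar} follows Lerner
\cite{Le} and \cite{CMP,CJQW}, and the use of geometric means follows Hyt\"onen
and P\'erez \cite{HP}. The contribution of this note is the direct proof of
\eqref{key} and the reduction of both theorems to it.

Section~\ref{prelim} contains definitions and two elementary lemmas. We prove
\eqref{key} in Section~\ref{super} and the maximal estimate in
Section~\ref{maximal}. Theorems~\ref{B} and~\ref{A} are deduced in
Sections~\ref{matrix} and~\ref{scalar}. For Theorem~\ref{A} alone, it is enough
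to read Subsection~\ref{means} and Sections~\ref{super} and~\ref{scalar}.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and
$q'$ for the exponent conjugate to $q$. Implicit constants depend only on $p$ and
$d$, unless a subscript indicates otherwise.

\section{Preliminaries}\label{prelim}

\subsection{Duality and geometric means}\label{means}
In the proofs of Theorems~\ref{A} and~\ref{B} we put
\begin{equation}\label{rs}
r=\min\{p,2\},\qquad s=(p/r)'\in(1,\infty].
\end{equation}
For a finite measure $\nu$ and a function $F\ge0$, the quantity
$\|F\|_{L_p(\nu)}^r$ is the supremum of $\int F^rh\,d\nu$ over all $h>0$ with
$\|h\|_{L_s(\nu)}\le1$.

For a positive $v\in L_1$, the conditional expectations with respect to
$v\,d\mathbb P$ are $\E_n^vg=\E_n(gv)/\E_nv$. Doob's inequality says that
$M^vg=\sup_n\E_n^v|g|$ satisfies $\|M^vg\|_{L_q^v}\le q'\|g\|_{L_q^v}$ for
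$1<q\le\infty$.

For $v>0$ with $\E_n\log^+v<\infty$, let
\[
\GM_nv=\exp(\E_n\log v).
\]
The operation $\GM_n$ is monotone and multiplicative, and it fixes positive
$\mathcal F_n$-measurable functions. By Jensen's inequality,
$(\GM_nv)^t=\GM_n(v^t)\le\E_n(v^t)$ for $t>0$.

\begin{lemma}\label{geo}
If $v\in L_1$ is positive, then $\E_k\sup_{j\ge k}\GM_jv\le4\,\E_kv$ for every
$k$.
\end{lemma}

\begin{proof}
We have $\GM_jv\le(\E_j\sqrt v)^2$. Apply Doob's $L_2$ inequality to
$\chi_D\sqrt v$ for $D\in\mathcal F_k$.
\end{proof}

\subsection{Matrix $A_p$ weights}
We use the definitions of \cite{CJQW}. A matrix weight is an integrable, almost
surely positive definite $d\times d$ random matrix $W$. Its reducing matrices are
positive definite $\mathcal F_n$-measurable matrices $\widetilde W_n$ and
$\widehat W_n$ such that
\[
|\widetilde W_ne|^p\approx\E_n|W^{\frac1p}e|^p,\qquad
|\widehat W_ne|^{p'}\approx\E_n|W^{-\frac1p}e|^{p'},\qquad e\in\mathbb C^d.
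\]
The condition $W\in A_p$ means that
$[W]_{A_p}=\sup_n\operatorname{ess\,sup}\|\widetilde W_n\widehat W_n\|^p$ is
finite. The reducing matrices are thus part of the hypothesis of
Theorem~\ref{B}, and any choice of them will do.

By approximation with countably valued vectors, the two equivalences hold for
$\mathcal F_n$-measurable $e$. Applying them to the columns of an
$\mathcal F_n$-measurable matrix $B$ gives
\begin{equation}\label{red}
\|\widetilde W_nB\|^p\approx\E_n\|W^{\frac1p}B\|^p,\qquad
\|\widehat W_nB\|^{p'}\approx\E_n\|W^{-\frac1p}B\|^{p'}.
\end{equation}
We shall also use that $\|UV\|=\|VU\|$ for self-adjoint matrices $U$ and $V$.

\begin{lemma}\label{ainf}
Let $W\in A_p$ and let $B$ be invertible and $\mathcal F_k$-measurable. Then
\[
\E_k\|W^{\frac1p}B\|^p\lesssim[W]_{A_p}\GM_k\|W^{\frac1p}B\|^p,\qquad
\E_k\|W^{-\frac1p}B\|^{p'}\lesssim
[W]_{A_p}^{\frac1{p-1}}\GM_k\|W^{-\frac1p}B\|^{p'}.
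\]
\end{lemma}

\begin{proof}
Apply $\GM_k$ to
$\|\widetilde W_kB\|\le\|W^{-1/p}\widetilde W_k\|\,\|W^{1/p}B\|$, and note that
\[
\GM_k\|W^{-\frac1p}\widetilde W_k\|
\le\big(\E_k\|W^{-\frac1p}\widetilde W_k\|^{p'}\big)^{1/p'}
\approx\|\widehat W_k\widetilde W_k\|\le[W]_{A_p}^{1/p}.
\]
Taking $p$-th powers and using \eqref{red}, we get the first estimate. For the
second, exchange $(W^{1/p},\widetilde W_k,p)$ and $(W^{-1/p},\widehat W_k,p')$.
\end{proof}

\section{A maximal bound for the square function}\label{super}

This section contains the main step. It does not involve the $A_p$ condition.

\begin{proposition}\label{main}
Let $0<r\le2$, let $f\in L_1(\Omega;\mathbb C^d)$, and let $T$ be an
$\mathcal F$-measurable $d\times d$ matrix. For each $n\ge1$, let $B_n$ be an
invertible $\mathcal F_n$-measurable matrix with $\E_n|B_n^{-1}f|\le1$. Then
\eqref{key} holds.
\end{proposition}

We may assume that the right-hand side of \eqref{key} is finite. Fix $\delta>0$
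and set
\[
\rho_k=\|TB_k\|,\qquad m_n=\delta+\max_{k\le n}\E_k\rho_k^r,\qquad
X_n=\frac1{26}\sum_{j\le n}|Td_jf|^2.
\]
The hypothesis gives $|Tf_n|\le\rho_n$, so $m_n$ and $X_n^{r/2}$ are integrable.
Consider the convex $C^1$ function on $\mathbb C^d=\mathbb R^{2d}$ given by
\[
\psi(y)=\begin{cases}|y|^2,&|y|\le5,\\ 10|y|-25,&|y|>5,\end{cases}
\]
and for $k\le n$ put
\[
\xi_n^k=2\,\E_n\psi(B_k^{-1}f)-\psi(B_k^{-1}f_n).
\]
Jensen's inequality gives $\xi_n^k\ge\psi(B_k^{-1}f_n)\ge0$. Since also
$\psi(y)\le10|y|$, we have
\begin{equation}\label{xi}
\xi_n^n\le20,\qquad\text{and}\qquad
|B_k^{-1}f_n|\le5\ \text{ wherever }\ \xi_n^k\le25.
\end{equation}
Now define
\[
V_n^k=\E_n(X_n+\rho_k^2)^{r/2}+\E_n\rho_k^r+m_n(\xi_n^k-25),
\qquad V_n=\min_{k\le n}V_n^k.
\]

One may think of $V_n^k$ as the cost of measuring $f$ with the matrix $B_k$ at
time $n$. While the last two terms have a nonpositive sum, $B_k^{-1}f_n$ lies
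where $\psi$ is quadratic, and the convexity of $\psi$ pays for the growth of
$X_n$. When that sum becomes positive, the fresh matrix $B_n$ is cheaper. The next
two lemmas make this precise.

\begin{lemma}\label{fresh}
We have $V_n\le\E_n(X_n-\rho_n^2)_+^{r/2}$. Moreover, $|B_k^{-1}f_n|\le5$ on the
set $\{V_n=V_n^k\}$.
\end{lemma}

\begin{proof}
Since $r\le2$, we have
$(X_n+\rho_n^2)^{r/2}\le(X_n-\rho_n^2)_+^{r/2}+2\rho_n^r$. Hence, by \eqref{xi},
\[
V_n\le V_n^n\le\E_n(X_n-\rho_n^2)_+^{r/2}+3m_n-5m_n,
\]
which proves the first claim. In particular $V_n\le\E_nX_n^{r/2}$. On
$\{V_n=V_n^k\}$ this forces $\xi_n^k\le25$, and \eqref{xi} gives the second claim.
\end{proof}

\begin{lemma}\label{sup}
The sequence $(V_n)_{n\ge1}$ is a supermartingale.
\end{lemma}

\begin{proof}
It is adapted, and it is integrable because $-25m_n\le V_n\le\E_nX_n^{r/2}$.
Fix $k<n$ and work on the set $\{V_{n-1}=V_{n-1}^k\}\in\mathcal F_{n-1}$. As $k$
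varies, these sets cover $\Omega$. Write $y=B_k^{-1}f_{n-1}$ and $z=B_k^{-1}f_n$,
so that $|y|\le5$ by Lemma~\ref{fresh}. Put
\begin{gather*}
P=\E_n(X_{n-1}+\rho_k^2)^{r/2},\qquad
Q=\E_n\rho_k^r+m_{n-1}(\xi_n^k-25),\\
\Delta=\psi(z)-\psi(y)-\nabla\psi(y)\cdot(z-y)\ge0.
\end{gather*}
Since $\E_{n-1}z=y$, we have $\E_{n-1}(\xi_n^k+\Delta)=\xi_{n-1}^k$, and so
$\E_{n-1}(P+Q+m_{n-1}\Delta)=V_{n-1}^k$. It therefore suffices to show that
\begin{equation}\label{step}
V_n\le P+Q+m_{n-1}\Delta.
\end{equation}
We do this separately on two $\mathcal F_n$-measurable sets.

\emph{Case 1: $Q>0$.} We have
$|Td_nf|^2\le(\rho_n+5\rho_k)^2\le26(\rho_n^2+\rho_k^2)$, and hence
$X_n-\rho_n^2\le X_{n-1}+\rho_k^2$. Lemma~\ref{fresh} gives $V_n\le P$, which
implies \eqref{step}.

\emph{Case 2: $Q\le0$.} Here $\E_n\rho_k^r\le25m_{n-1}$ and $\xi_n^k\le25$. Thus
$|z|\le5$, so that $\Delta=|z-y|^2$ and $X_n\le X_{n-1}+\rho_k^2\Delta/26$. By
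concavity, $(a+t\rho^2)^{r/2}\le a^{r/2}+t\rho^r$ whenever $t,\rho\ge0$ and
$a\ge\rho^2$. Therefore
\[
\E_n(X_n+\rho_k^2)^{r/2}\le P+\frac{\Delta}{26}\,\E_n\rho_k^r
\le P+m_{n-1}\Delta.
\]
The other two terms of $V_n^k$ add up to at most $Q$, because $m_n\ge m_{n-1}$ and
$\xi_n^k\le25$. Since $V_n\le V_n^k$, we obtain \eqref{step}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Since $X_1\le\rho_1^2$, Lemma~\ref{fresh} gives $V_1\le0$. By Lemma~\ref{sup},
\[
\E X_n^{r/2}-25\,\E m_n\le\E V_n\le\E V_1\le0.
\]
Let $n\to\infty$ and $\delta\to0$, and note that $25\cdot26^{r/2}\le650$.
\end{proof}

\section{An $L_q$ estimate for a maximal operator}\label{maximal}

For matrix weights, the following estimate takes the place of Doob's inequality
with respect to a weighted measure.

\begin{proposition}\label{max}
Let $1<q<\infty$ and $K\ge1$. Let $(v_n)_{n\ge1}$ be positive functions, not
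necessarily adapted, such that
\[
\E_nv_n\le1\qquad\text{and}\qquad \E_kv_n\le K\,\GM_kv_n\quad(k\ge n).
\]
Then, for every nonnegative $g\in L_q$,
\[
\Big\|\sup_{n\ge1}\E_n\big(v_n^{1/q'}g\big)\Big\|_{L_q}
\lesssim_qK^{1/q}\|g\|_{L_q}.
\]
\end{proposition}

With Lemma~\ref{ainf}, this gives the maximal theorem quoted in
\cite[Proposition~2.6]{CJQW} from earlier work of the same authors; see
\eqref{an} below. We know that work only through \cite{CJQW} and claim no priority
for this section. The Euclidean version is due to Isralowitz, Kwon and Pott
\cite{IKP}, who use the reverse H\"older inequality. A related Carleson embedding
with variable weights appears in \cite{BBDPW}. The induction below is a discrete
form of Khas'minskii's lemma \cite{Kh}.

\begin{proof}
Write $a_n=\E_n(v_n^{1/q'}g)$ and fix $N$. Partition $\Omega$ into measurable sets
$D_1,\dots,D_N$ with $\max_{j\le N}a_j=a_n$ on $D_n$. Put $\mu_n=\E_n\chi_{D_n}$,
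$\varepsilon=1/(8K)$, $\Pi_{N+1}=1$ and
\[
\Pi_k=\prod_{j=k}^N(1+\varepsilon\mu_j)
=1+\varepsilon\sum_{j=k}^N\mu_j\Pi_{j+1}.
\]
Fix $n\le N$ and let $v=v_n$. We claim that $\E_k(v\Pi_k)\le2\,\E_kv$ for
$n\le k\le N+1$. This is clear for $k=N+1$. If it holds for all indices larger
than $k$, then conditioning the $j$-th term on $\mathcal F_{j+1}$ gives
\[
\sum_{j=k}^N\E_k(\mu_jv\Pi_{j+1})\le2\sum_{j=k}^N\E_k(\mu_jv)
=2\,\E_k\sum_{j=k}^N\chi_{D_j}\E_jv\le2K\,\E_k\sup_{j\ge k}\GM_jv.
\]
By Lemma~\ref{geo} the right-hand side is at most $\varepsilon^{-1}\E_kv$, and the
claim follows.

In particular $\E_n(v_n\Pi_n)\le2$, so H\"older's inequality yields
$a_n^q\le2^{q-1}\E_n(g^q\Pi_n^{1-q})$. Consequently,
\[
\E\max_{n\le N}a_n^q=\sum_{n\le N}\E(\mu_na_n^q)
\le2^{q-1}\,\E\Big(g^q\sum_{n\le N}\mu_n\Pi_n^{1-q}\Big).
\]
Finally,
$\varepsilon\mu_n\Pi_n\le2\varepsilon\mu_n\Pi_{n+1}=2(\Pi_n-\Pi_{n+1})$, and hence
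\[
\sum_{n\le N}\mu_n\Pi_n^{1-q}
\le\frac2\varepsilon\sum_{n\le N}\frac{\Pi_n-\Pi_{n+1}}{\Pi_n^q}
\le\frac2\varepsilon\int_1^\infty\frac{dt}{t^q}=\frac{16K}{q-1}.
\]
Letting $N\to\infty$ finishes the argument.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{matrix}

By \eqref{red}, $\E_1\|W^{-1/p}\|^{p'}$ is finite almost surely. Split $\Omega$
into countably many sets of $\mathcal F_1$ on each of which it is bounded. It is
enough to prove the estimate on each set and add the $p$-th powers. We may thus
assume that $\|W^{-1/p}\|\in L_{p'}$, and then $W^{-1/p}f$ is integrable.

Let $r,s$ be as in \eqref{rs}. Take $h>0$ with $\|h\|_{L_s}\le1$, let
$g=|f|+\delta$ with $\delta>0$, and put
\[
a_n=\E_n\big(\|W^{-\frac1p}\widehat W_n^{-1}\|\,g\big),\qquad
b_n=\E_n\big(\|W^{\frac1p}\widehat W_n\|^r\,h\big).
\]
The matrices $B_n=a_n\widehat W_n$ satisfy $\E_n|B_n^{-1}W^{-1/p}f|\le1$. We apply
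Proposition~\ref{main} to $W^{-1/p}f$ with $T=h^{1/r}W^{1/p}$, and then H\"older's
inequality:
\begin{equation}\label{ab}
\E\big((S_Wf)^rh\big)\le650\,\E\sup_na_n^rb_n
\le650\,\big\|\sup_na_n\big\|_{L_p}^r\big\|\sup_nb_n\big\|_{L_s}.
\end{equation}

By \eqref{red} and Lemma~\ref{ainf}, there is a constant $c=c_{p,d}>0$ such that
the two sequences
\[
v_n=c\,\|W^{-\frac1p}\widehat W_n^{-1}\|^{p'}\qquad\text{and}\qquad
v_n=c\,[W]_{A_p}^{-1}\|W^{\frac1p}\widehat W_n\|^{p}
\]
satisfy the hypotheses of Proposition~\ref{max}, with
$K\approx[W]_{A_p}^{1/(p-1)}$ and $K\approx[W]_{A_p}$ respectively. The first
sequence, with $q=p$, gives
\begin{equation}\label{an}
\big\|\sup_na_n\big\|_{L_p}\lesssim[W]_{A_p}^{\frac1{p(p-1)}}\|g\|_{L_p}.
\end{equation}
If $p>2$, the second sequence, with $q=s$ and $q'=p/2$, gives
\[
\big\|\sup_nb_n\big\|_{L_s}\lesssim[W]_{A_p}^{1/s'}[W]_{A_p}^{1/s}=[W]_{A_p}.
\]
If $p\le2$, then $r=p$ and $s=\infty$, and the bound
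$\|\sup_nb_n\|_{L_s}\lesssim[W]_{A_p}$ is immediate from \eqref{red}.

Insert these bounds into \eqref{ab}, take the supremum over $h$, and let
$\delta\to0$. The result is
\[
\|S_Wf\|_{L_p}\lesssim
[W]_{A_p}^{\frac1r+\frac1{p(p-1)}}\|f\|_{L_p(\Omega;\mathbb C^d)}.
\]
This is the stated estimate, since $\frac1r=\max\{\frac12,\frac1p\}$ and
$\frac1p+\frac1{p(p-1)}=\frac1{p-1}$. Optimality for $p\le2$ follows from the
first example in the next section, on taking $W=w\,\mathrm{Id}$ and the test
function $w^{1/p}fe$ for a unit vector $e$. \qed

\section{Proof of Theorem \ref{A}}\label{scalar}

Let $\sigma=w^{-1/(p-1)}$. The $A_p$ condition makes $\E_1\sigma$ finite almost
surely. Working separately on countably many sets of $\mathcal F_1$, we may
assume that $\sigma\in L_1$, so that $L_p^w\subset L_1$. Let $r,s$ be as in
\eqref{rs} and put $\kappa=\max\{1,\frac r{p-1}\}$.

The ratios $\alpha=\E_nw/\GM_nw$ and $\beta=\E_n\sigma/\GM_n\sigma$ are at least
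$1$. Since $w\sigma^{p-1}=1$, the $A_p$ condition says that
$\alpha\beta^{p-1}\le[w]_{A_p}$. Hence
$\alpha\beta^r\le(\alpha\beta^{p-1})^\kappa\le[w]_{A_p}^\kappa$, that is,
\begin{equation}\label{ap}
\E_nw\,(\E_n\sigma)^r\le[w]_{A_p}^\kappa\,\GM_n(w\sigma^r).
\end{equation}

Take $h>0$ with $\|h\|_{L_s^w}\le1$, and let $g=|f|/\sigma+\delta$ with
$\delta>0$. We use Proposition~\ref{main} with $d=1$, $T=(hw)^{1/r}$ and
$B_n=\E_n(g\sigma)$. By \eqref{ap},
\[
\E_n|TB_n|^r=\E_n^wh\,(\E_n^\sigma g)^r\,\E_nw\,(\E_n\sigma)^r
\le[w]_{A_p}^\kappa\,\GM_n\big(M^wh\,(\sigma M^\sigma g)^r\,w\big).
\]
We now apply Lemma~\ref{geo}, H\"older's inequality together with
$\sigma^pw=\sigma$, and Doob's inequality:
\begin{align*}
\E\big((Sf)^rhw\big)
&\le2600\,[w]_{A_p}^\kappa\,\E\big(M^wh\,(\sigma M^\sigma g)^r\,w\big)\\
&\le2600\,[w]_{A_p}^\kappa\,\|M^wh\|_{L_s^w}\|M^\sigma g\|_{L_p^\sigma}^r
\le2600\,\frac pr\,(p')^r\,[w]_{A_p}^\kappa\,\|g\|_{L_p^\sigma}^r.
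\end{align*}
As $\delta\to0$, $\|g\|_{L_p^\sigma}$ tends to $\|f\|_{L_p^w}$. Since
$\kappa/r=\max\{\frac12,\frac1{p-1}\}$, taking the supremum over $h$ gives
\[
\|Sf\|_{L_p^w}\le2600\,\sqrt p\,p'\,
[w]_{A_p}^{\max\{\frac12,\frac1{p-1}\}}\|f\|_{L_p^w}.
\]

The optimality of the exponent is known from the dyadic case \cite{CMP}. For
completeness we check it with the usual power weights. Take the dyadic filtration
of $[0,1)$, and let $I_n=[0,2^{-n})$ and $J_n=I_n\setminus I_{n+1}$ for $n\ge0$.
For $w=x^a$ with $-1<a<p-1$, the product defining $[w]_{A_p}$ equals
$(1+a)^{-1}(1-\frac a{p-1})^{1-p}$ on each $I_n$, and is at most $2^{|a|}$ on every
other dyadic interval. Let $N\ge4$ be an integer and $\theta=1-1/N$.

First let $w=x^{\theta(p-1)}$ and $f=x^{-\theta}\in L_p^w$, so that
$[w]_{A_p}\approx N^{p-1}$. The mean of $f$ over $I_n$ is $N2^{n\theta}$, while
$f\le2\cdot2^{n\theta}$ on $J_n$. Thus $Sf\ge(N-2)2^{n\theta}\ge Nf/4$ on every
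$J_n$. Letting $N\to\infty$ shows that the exponent is at least $\frac1{p-1}$.

Next let $w=x^{-\theta}$ and $f=\sum_{n\ge0}(-1)^n\chi_{J_n}$, so that
$[w]_{A_p}\approx N$ and $|f|=1$. The mean of $f$ over $I_n$ is $(-1)^n/3$. Thus
$Sf\ge\frac23\sqrt N$ on $I_N$, which carries half of the mass of $w$. Hence the
exponent is at least $\frac12$. \qed

\end{document}
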